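# One gadget for the NP-completeness of L(p,q)-edge-labelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthe, Martin, Paulusma and Smith proved that for every $(p,q)\neq(0,0)$ there is a $k$ such that $L(p,q)$-Edge-$k$-Labelling is NP-complete. Their proof distinguishes nine regimes of $(p,q)$. We give a short elementary proof in which one gadget and one reduction from graph colouring cover all $q>0$. The remaining case $q=0$ is ordinary edge colouring.

## 1. Introduction

Graphs are finite and simple, and $p,q$ are nonnegative integers. Two distinct edges are *adjacent* if they share a vertex. They are *linked* if a third edge joins an end of one to an end of the other, so that the three edges form a path or a triangle.

An *$L(p,q)$-edge-$k$-labelling* assigns labels from $\{0,\dots,k-1\}$ to the edges so that

- the labels of adjacent edges differ by at least $p$, and
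- the labels of linked edges differ by at least $q$.

The problem $L(p,q)$-Edge-$k$-Labelling asks whether a given graph has such a labelling. This is the convention used in the proofs of [1]; see the treatment of triangles in Section 3 there. Our Section 4 covers the formulation in terms of line graphs as well.

**Theorem** (Berthe, Martin, Paulusma and Smith [1]). *For all $p,q\ge 0$ except $p=q=0$, there is an integer $k$ such that $L(p,q)$-Edge-$k$-Labelling is NP-complete.*

### Previous work

Several special cases have been studied in their own right:

- $(1,0)$ is edge colouring, shown NP-complete by Holyer [7].
- $(1,1)$ is strong edge colouring, NP-complete for $k\ge4$ by Mahdian [9]; see also [4].
- $(2,1)$ is NP-complete for $k\ge 6$ by Knop and Masařík [8].
- $(0,1)$ is injective edge colouring, shown NP-complete in [3]; see also [5].

To my knowledge, the only previous proof of the whole theorem is that of [1]. It has nine regimes, with breakpoints at $q/p=\frac12,\frac23,1,2$. It uses six separate constructions, which reduce from 3-colouring, NAE-3-SAT, 1-in-3-SAT and 2-in-4-SAT. One construction is adapted from [8], and one has a lemma checked by computer. The cases $q=0$ and $p=q$ are taken from [7] and [9].

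### What is new

The contribution is the proof. For all $q>0$ we use the same gadget, the same formula for $k$ and the same reduction. One counting argument shows that almost all pendant edges of the gadget receive the same label. We never analyse the exceptional pendant edges: we make so many connections that some connection avoids them. To exhibit labellings of the gadget we distinguish only $p\le q$ from $p>q$.

The only outside results used are these two, both also used in [1]:

- deciding whether a graph is 3-colourable is NP-complete [6];
- deciding whether a graph is 3-edge-colourable is NP-complete [7]. We need this only for $q=0$.

Our values of $k$ are much larger than those in [1], and we do not try to optimise them.

Some ingredients are familiar. Reducing from graph colouring follows [9], and gadgets that copy a colour to their output edges appear in [1, 4]. Sorting labels and adding up the gaps is used for stars in [1]. The circular ordering in Lemma 2 is of the kind studied as cyclic matching sequencibility [2].

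### The case $q=0$

Membership in NP is clear for all $p,q,k$. If $q=0<p$, take $k=3p$. A proper 3-edge-colouring gives a labelling with labels $0,p,2p$. Conversely, a labelling $\ell$ gives the proper 3-edge-colouring $\lfloor \ell/p\rfloor$. So this case is Holyer's theorem.

From now on, fix $p\ge0$ and $q\ge1$.

## 2. The gadget

Put
$$r=\min(p,q),\qquad b=4p+8,\qquad g=b+\binom b2,\qquad s=gq .$$
Let $n>2s$ be a multiple of $bq$, to be fixed in Section 3, and put
$$a=3n+1,\qquad \lambda=3nbr+gq,\qquad k=\lambda+1 .$$
Note that $n>2g>b^2$. A *labelling* now means an $L(p,q)$-edge-labelling with labels in $\{0,\dots,\lambda\}$.

The **gadget** is built as follows.

- Take a clique on $v_0,\dots,v_{b-1}$ and an independent set $u_0,\dots,u_{a-1}$, and add all edges $u_iv_j$. The edges so far are the *core edges*.
- For each $i$ with $n<i\le 2n$, add a pendant edge $u_iw_i$. These $n$ edges are the *ports*, and the new vertices $w_i$ are the *tips*.

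There are $N=ab+\binom b2=3nb+g$ core edges, so
$$\lambda=(N-g)r+gq. \tag{1}$$

Partition the core edges into $g$ *blocks*. Each of the $b$ stars $\{u_iv_j:0\le i<a\}$ is a block, and each clique edge is a block by itself. We use three facts.

**(A)** Two edges of the same block are adjacent and not linked.

**(B)** Two edges of different blocks are linked. Indeed, edges of the stars at $v_j$ and $v_{j'}$ are linked by $v_jv_{j'}$. If $f$ is a clique edge and $e$ is any other core edge, then an end of $f$ not on $e$ is joined to an end of $e$ not on $f$.

**(C)** The port $u_iw_i$ is adjacent to the core edges at $u_i$. It is linked to every other core edge, by some edge $u_iv_j$. Two ports are neither adjacent nor linked.

Given a labelling of the gadget, call $x\in\{0,\dots,\lambda\}$ *free* if it differs by at least $q$ from the label of every core edge.

**Lemma 1.** *Every labelling $\ell$ of the gadget has exactly one free value. This value is a multiple of $q$, and it is the label of all but at most $s$ ports.*

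*Proof.* Suppose that $x$ is free. List $x$ and the $N$ core labels in nondecreasing order, and regard $x$ as one more block. By (A) and (B), each of the $N$ gaps between consecutive entries is at least $r$, and a gap at which the block changes is at least $q$. There are $g+1$ blocks, so the block changes at least $g$ times.

By (1), these lower bounds already add up to $\lambda$. Hence the list runs from $0$ to $\lambda$, with $g$ gaps equal to $q$ and all the others equal to $r$. This has two consequences.

- *No other value is free.* Another free value would lie strictly between two consecutive entries. It would be at distance less than $q$ from both, and at least one of them is a core label.
- *The value $x$ is a multiple of $q$.* If $r=q$, all gaps equal $q$. If $r<q$, the block changes exactly $g$ times, so each block is consecutive in the list. Each block then has width $0$ or $3nr$, a multiple of $q$, and successive blocks are exactly $q$ apart.

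Now consider the ports. For each core edge $e$, take the $r$ integers $y$ with $\ell(e)\le y<\ell(e)+r$. By (A)–(C), these $N$ sets are pairwise disjoint and contain no port label. They all lie in $\{0,\dots,\lambda+r\}$. So the number of distinct port labels is at most
$$\lambda+r+1-Nr=gq+1-(g-1)r\le s+1 .$$
Since $n>s+1$, some label occurs on two ports. Every such label is free, because by (C) each core edge is linked to at least one of the two ports. So a free value exists, and it is the only repeated port label. There are at most $s$ other port labels, and each occurs once. ∎

Let $X$ be the set of values that are free in at least one labelling of the gadget. These will be our colours. By Lemma 1, distinct elements of $X$ differ by at least $q$.

**Lemma 2.** *We have $|X|\ge3$. For every $x\in X$, the gadget has a labelling in which all ports have label $x$.*

*Proof.* By (C), the ports may share a label. We represent them all by a single item $*$.

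**Case $p\le q$.** If $x$ is free in a labelling, we may relabel every port with $x$. It remains to find three free values.

Regard $*$ as one more block, and list the $g+1$ blocks in any order. Assign labels along the list, starting from $0$, with steps of $p$ inside a block and steps of $q$ between blocks. By (1), the last label is $\lambda$. By (A)–(C) this is a labelling, and the label of $*$ is free. If $*$ is preceded by just zero, one or two clique edges, this label is $0$, $q$ or $2q$.

**Case $p>q$.** Now $\lambda=Nq$. We shall arrange $*$ and the $N$ core edges around a circle so that adjacent edges are at least $p$ steps apart.

This suffices. Starting anywhere, assign the labels $0,q,\dots,Nq$ around the circle. The labels of any two items differ by at least $q$, and those of adjacent edges differ by at least $pq\ge p$. So we have a labelling in which the label of $*$ is free. By choosing the starting point, we can make this label any of $0,q,\dots,Nq$. By Lemma 1, $X$ has no other elements.

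To construct the arrangement, let
$$e_h=u_{h\bmod a}\,v_{h\bmod b}\qquad(h\in\mathbb Z_{ab}).$$
As $\gcd(a,b)=1$, this lists each edge $u_iv_j$ exactly once. Place these edges around the circle in this order. Two of them are adjacent only if their indices agree modulo $a$ or modulo $b$, and then they are at least $b>p$ steps apart.

We insert the remaining items, which cannot decrease these distances. Call the space between $e_h$ and $e_{h+1}$ *slot $h$*. It is *good* for an item if the item is adjacent to none of $e_{h-p+1},\dots,e_{h+p}$.

- Put $*$ in slot $0$. This slot is good: as $p\le n$, none of $e_{1-p},\dots,e_p$ contains a vertex $u_i$ with $n<i\le2n$.
- Put the $c$-th clique edge, for $1\le c\le\binom b2$, in a good slot $h$ with $2cb\le h<(2c+1)b$. Such a slot exists, since each end of the edge rules out at most $2p$ residues of $h$ modulo $b$, and $b>4p$.

Since $a>b^2$, the chosen slots are at least $b$ apart around the circle. So the inserted items are also more than $p$ steps from one another. ∎

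## 3. The reduction

### Choice of $n$

Put $t=\lceil 2(\lambda+1)(2s+1)/n\rceil$. This will bound the number of new edges at a tip. Fix $n$ so large that
$$\lambda\ \ge\ 4(t^2+b)\max(p,q). \tag{2}$$
This is possible. If $p>0$, then $\lambda$ grows linearly with $n$, while $t$ stays bounded. If $p=0$, then $b=8$ and $\lambda=36q$, so for large $n$ we have $t=1$ and (2) holds with equality.

The gadget, $k$, and $m=|X|$ are now fixed in terms of $p$ and $q$, and $3\le m\le\lambda+1$.

### The source problem

We reduce from $m$-colouring of graphs of maximum degree at most $2m$. We recall why this is NP-complete. Adding $m-3$ universal vertices reduces 3-colouring to $m$-colouring. To bound the degrees, split each vertex into a sequence of copies, one for each incident edge. Join each two consecutive copies completely to a new $K_{m-1}$. This forces all copies to have the same colour and allows that colour to be arbitrary. All degrees are now at most $2(m-1)+1$.

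### Construction

Let $H$ have maximum degree at most $2m$. Build a graph $G$ as follows.

1. Take a disjoint copy $\Gamma_z$ of the gadget for each vertex $z$ of $H$.
2. For each edge $yz$ of $H$ in turn, add $2s+1$ edges, called *connectors*, each joining a tip of $\Gamma_y$ to a tip of $\Gamma_z$. In every gadget, use the $n$ tips in cyclic rotation.

Since $n\ge 2s+1$, the connectors belonging to one edge of $H$ form a matching. A gadget meets at most $2m(2s+1)$ connectors, so a tip meets at most $t$. The graph $G$ is simple, each gadget is an induced subgraph of it, and it is built in polynomial time.

We show that $G$ has a labelling if and only if $H$ is $m$-colourable.

### From a labelling to a colouring

Colour each vertex $z$ of $H$ with the free value of $\Gamma_z$, an element of $X$. Let $yz$ be an edge of $H$. By Lemma 1, at most $2s$ of its $2s+1$ connectors meet a port whose label is not the free value of its gadget. So some connector links a port labelled with the colour of $y$ to a port labelled with the colour of $z$. As $q\ge1$, these colours differ.

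### From a colouring to a labelling

Colour $H$ properly with the elements of $X$. By Lemma 2, label each $\Gamma_z$ so that all its ports carry the colour of $z$.

Edges of different gadgets $\Gamma_y,\Gamma_z$ are never adjacent. They can be linked only if both are ports and $yz$ is an edge of $H$. In that case their labels are distinct elements of $X$, and so differ by at least $q$.

It remains to label the connectors, which we do greedily. Let $ww'$ be a connector. Every edge adjacent or linked to it contains a neighbour of $w$ other than $w'$, or a neighbour of $w'$ other than $w$. Apart from $w'$, the neighbours of $w$ are one vertex of degree $b+1$ and at most $t-1$ tips, each of degree at most $t+1$. The same holds for $w'$. Hence at most
$$2\bigl((b+1)+(t-1)(t+1)\bigr)=2(t^2+b)$$
edges constrain $ww'$. Each rules out fewer than $2\max(p,q)$ labels. By (2), one of the $\lambda+1$ labels is still available.

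This completes the proof of the Theorem. ∎

## 4. The line-graph formulation

For vertex labellings, [1] imposes the $q$-constraint on any two vertices joined by a path of length two, whether or not they are adjacent. It explicitly sets aside the variant that constrains only pairs at distance exactly two, and so do we.

Applied literally to the line graph of $G$, this definition imposes the $q$-constraint on linked edges and also on edges sharing a vertex of degree at least three. The Theorem holds under this reading too.

If $p\ge q$, the additional constraints are redundant. If $p<q$, use the values $k,m$ and the graph $G$ constructed for the pair $(q,q)$.

- If $H$ is $m$-colourable, then $G$ has an $L(q,q)$-edge-$k$-labelling. This satisfies all the line-graph constraints for $(p,q)$.
- Conversely, suppose that labels on $G$ satisfy the line-graph constraints for $(p,q)$. Any two adjacent edges of a gadget share a vertex of degree at least three. So each gadget carries an $L(q,q)$-edge-$k$-labelling, and linked ports have different labels. These are the only facts we used to obtain an $m$-colouring of $H$.
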